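\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\title{New upper bounds for pairwise intersecting homothets and $k$-distance sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider pairwise intersecting positive homothets of a centrally symmetric convex body in $\R^d$ such that no center lies in the interior of another homothet. We prove that there are fewer than $(2-c/d^3)\cdot 3^d$ of them, where $c>0$ is an absolute constant. The previous bound was $2\cdot 3^d$. We also prove that a $k$-distance set in a $d$-dimensional Minkowski space has $O_d(k^d)$ points, which is the optimal order of growth in $k$.
\end{abstract}
\maketitle

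\section{Introduction}

Let $K\subset\R^d$ be an \emph{$o$-symmetric convex body}, that is, a compact convex set with interior points such that $K=-K$. By a \emph{homothet} of $K$ we mean a set $v+\lambda K$ with $v\in\R^d$ and $\lambda>0$; its \emph{center} is $v$. The norm with unit ball $K$ is denoted by $\|\cdot\|_K$, and a \emph{Minkowski space} is a finite-dimensional real normed space. We put $[n]=\{1,\dots,n\}$ and $a_+=\max\{a,0\}$, and we write $\vol$ for volume and $\E$ for expectation.

Homothets of $K$ form a \emph{Minkowski arrangement} if the interior of each of them avoids the centers of all the others. Let $\kappa(K)$ be the maximum size of a Minkowski arrangement in which every two members meet. Z.~F\"uredi and P.\,A.~Loeb~\cite{FL94} obtained the bound $\kappa(K)\le 5^d$. It was lowered to $O(3^dd\log d)$ by M.~Nasz\'odi, J.~Pach and K.~Swanepoel~\cite{NPS17}, to $3^{d+1}$ by A.~Polyanskii~\cite{P17}, and to $2\cdot3^d$ by M.~Nasz\'odi and K.~Swanepoel~\cite{NS18}. To our knowledge, the last bound has not been improved. The cube has $\kappa(K)=3^d$, and this is conjectured to be the maximum; see V.~F\"oldv\'ari~\cite{F18}, where the conjecture is verified for translates. Our first result is the following.

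\begin{theo}\label{thm:main}
Every $o$-symmetric convex body $K\subset\R^d$ satisfies
\[
\kappa(K)<2\cdot 3^d-\frac{3^d}{10^{8}(d+1)^3}.
\]
\end{theo}

The saving is exponentially large in $d$, but it is of lower order than the main term. We neither prove nor disprove the conjectured bound $3^d$, and we do not obtain a bound $C\cdot 3^d$ with an absolute constant $C<2$. The factor $10^8$ has not been optimized.

A set in a Minkowski space is a \emph{$k$-distance set} if its points determine at most $k$ different non-zero distances. Swanepoel~\cite{S99} conjectured that in dimension $d$ such a set has at most $(k+1)^d$ points. This value is attained by $\{0,\dots,k\}^d$ in the maximum norm. The case $k=1$ is a theorem of C.\,M.~Petty~\cite{P71}. Swanepoel settled the planar case and the case of parallelotopes, and proved the general bound $\min\{2^{kd},(k+1)^{(11^d-9^d)/2}\}$. The second term was later reduced to $(k+1)^{5^{d+o(d)}}$ in~\cite{S17}, and to $k^{O(3^dd)}$ for $k>1$ in~\cite{P17}; see also~\cite{NS18}. In these polynomial bounds the exponent of $k$ is exponential in $d$. We reduce it to $d$, which proves the conjecture up to a factor depending only on the dimension.

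\begin{theo}\label{thm:kdist}
A $k$-distance set in a $d$-dimensional Minkowski space has at most $2^{d^2(d+4)}k^d$ points.
\end{theo}

In fact, it is enough to count distances from one suitably chosen point.

\begin{theo}\label{thm:pinned}
Among any $n\ge2$ points of a $d$-dimensional Minkowski space there is one whose distances to the others take at least $2^{-d(d+4)}n^{1/d}$ different values.
\end{theo}

The proof of Theorem~\ref{thm:pinned} repeatedly passes to a popular sphere, as the argument in~\cite{P17} does. The new step is to make the supporting functionals of each sphere nearly equal as well. The process must then stop after $d$ rounds.

For Theorem~\ref{thm:main} we use the lifting method of Nasz\'odi~\cite{N06}, which was applied to this problem in~\cite{P17}, in the form given in~\cite{NS18}. It turns the arrangement into a packing of $(d+1)$-dimensional balls with centers in a half-space. The bound $2\cdot3^d$ then follows from a volume estimate going back to K.~Bezdek and P.~Brass~\cite{BB03} and to Zs.~L\'angi and Nasz\'odi~\cite{LN09}. That estimate is sharp for packings with centers in a closed half-space~\cite{NS18}. (A stability problem for the related Danzer--Gr\"unbaum packing is studied in~\cite{GH26}.)

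We use an additional property of the lifted packing: a low ball can be moved away from the origin and enlarged without meeting the higher balls. We show that part of the volume gained in this way stays inside the container of the packing, where it must be empty. The volume that leaves the container is controlled by the next lemma, which says that every norm is smooth on average. The \emph{cone measure} on the unit sphere of a norm is the distribution of $y/\|y\|$, where $y$ is uniform in the unit ball.

\begin{lem}\label{lem:smooth}
Let $\omega$ be distributed according to the cone measure of a norm on $\R^D$. If $\|w\|\le 1/D$, then $\E\|\omega+w\|\le 1+D\|w\|^2$.
\end{lem}

We also use two classical facts; see~\cite{G02}. The Brunn--Minkowski inequality states that $\vol(A+A')^{1/D}\ge\vol(A)^{1/D}+\vol(A')^{1/D}$ for non-empty bounded open sets $A,A'\subset\R^D$. Brunn's theorem states that the $(D-1)$-th root of the volume of parallel hyperplane sections of a convex body in $\R^D$ is concave on its support.

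Section~\ref{sec:smooth} contains the proof of Lemma~\ref{lem:smooth}. The lifted packing is studied in Section~\ref{sec:lift}, and two facts on supporting functionals are collected in Section~\ref{sec:support}. The three theorems are proved in Section~\ref{sec:proofs}.

\section{Auxiliary Lemmas}

\subsection{Proof of Lemma~\ref{lem:smooth}}\label{sec:smooth}
Let $y$ have density proportional to $e^{-\|y\|}$. In polar coordinates $y=r\omega$, where $\omega$ has the cone measure, $r$ is independent of $\omega$, and $\E r=D$. Put $X=\|y+Dw\|-\|y\|$, so that $|X|\le D\|w\|\le1$. Translation invariance of volume gives $\E e^{-X}=1$. Since $e^{-X}\le1-X+X^2$, we get
\[
\E X\le\E X^2\le D^2\|w\|^2.
\]
On the other hand, $\|r\omega+Dw\|$ is convex in $r$, so Jensen's inequality gives $\E X\ge D\,\E\|\omega+w\|-D$. The lemma follows. \qed

\subsection{Properties of pairwise intersecting homothets}\label{sec:lift}
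In this section $\{v_i+\lambda_iK:i\in[n]\}$ is a pairwise intersecting Minkowski arrangement in $\R^d$, and
\[
D=d+1,\qquad N=3^d.
\]
The last coordinate of $x\in\R^D$ is denoted by $t(x)$ and called its height. The construction in the next proof is taken from~\cite{NS18}, where only the case $s=1$ of~\eqref{eq:radial} is used.

\begin{lem}\label{lem:lift}
There are a norm on $\R^D$ and points $x_1,\dots,x_n$ with heights $t_i=t(x_i)>0$ such that $\|x_i\|\le1$ for all $i$, and
\begin{equation}\label{eq:radial}
\|x_i-sx_j\|\ge1\qquad\text{whenever } i\ne j\text{ and } s\ge t_i/t_j.
\end{equation}
\end{lem}

\begin{proof}
Put $x_i=(v_i/\lambda_i,1/\lambda_i)$. Given $i\ne j$, choose a linear functional $\phi$ on $\R^d$ with $|\phi|\le1$ on $K$ and $\phi(v_i-v_j)=\|v_i-v_j\|_K\ge\lambda_i$. The intervals $[\phi(v_l)-\lambda_l,\phi(v_l)+\lambda_l]$, $l\in[n]$, meet pairwise, so they have a common point $\alpha$. The functional $f_{ij}(v,t)=\phi(v)-\alpha t$ satisfies $|f_{ij}(x_l)|\le1$ for all $l$, and
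\[
f_{ij}(x_i)-\frac{t_i}{t_j}f_{ij}(x_j)=\frac{\phi(v_i-v_j)}{\lambda_i}\ge1.
\]
As $f_{ij}(x_i)\le1$, this forces $f_{ij}(x_j)\le0$. Hence $f_{ij}(x_i-sx_j)\ge1$ for all $s\ge t_i/t_j$. Now define $\|\cdot\|$ as the maximum of all the $|f_{ij}|$ and a sufficiently small multiple of the Euclidean norm.
\end{proof}

Let $B$ be the \emph{open} unit ball of this norm and put $B_0=B\cap\{t=0\}$. Normalize the $d$-dimensional volume on horizontal hyperplanes so that $\frac12B_0$ has volume $1$. The volume on $\R^D$ is its product with length on the last axis. Let $g(\theta)$ be the ratio of the $d$-dimensional volumes of $B\cap\{t=\theta\}$ and $B_0$. The function $g$ is even and is positive exactly on an interval $(-h,h)$, on which $g^{1/d}$ is concave. In particular, $g\le g(0)=1$.

Stretching the last coordinate, in both the points and the norm, preserves Lemma~\ref{lem:lift}. So we may assume that
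\[
\int_0^\infty g(\theta)\,d\theta=1.
\]
Then $\vol(\frac12B)=1$ and $h\ge1$. Set
\[
C_i=x_i+\tfrac12B,\qquad \Omega=\tfrac32B,\qquad \Omega_0=\tfrac32B_0,\qquad g_i=g(2t_i).
\]
We call the sets $C_i$ \emph{cells}. They lie in $\Omega$, and they are pairwise disjoint by~\eqref{eq:radial} with $s=1$. The section of $C_i$ at height $\tau$ has volume $g(2\tau-2t_i)$, and $\Omega_0$ has volume $N$. Therefore
\begin{equation}\label{eq:section}
\sum_{i=1}^n g_i\le N.
\end{equation}
Let $H$ be the volume of the part of $\Omega\cap\{t>0\}$ that is not covered by cells.

The next lemma is a quantitative form of a monotonicity lemma from~\cite{BB03,LN09}.

\begin{lem}\label{lem:profile}
For every $\theta\ge0$ we have
\[
\int_\theta^\infty g\le g(\theta)\Bigl(1-\frac\theta D\Bigr)\qquad\text{and}\qquad g(\theta)\ge1-\theta.
\]
\end{lem}

\begin{proof}
Both claims are trivial for $\theta\ge h$. On $[0,h)$ the function $F(\theta)=g(\theta)^{-1}\int_\theta^\infty g$ is locally Lipschitz, and $F(0)=1$. At a point $\theta$ where $g$ is differentiable, put $\gamma=-g'(\theta)/g(\theta)\ge0$. Concavity of $g^{1/d}$ gives $g(\theta+s)\le g(\theta)(1-\gamma s/d)_+^d$ for $s\ge0$. Hence $\gamma F(\theta)\le d/D$, and so
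\[
F'(\theta)=-1+\gamma F(\theta)\le-1/D.
\]
Integration gives the first claim. The second follows from $1\le\theta+\int_\theta^\infty g\le\theta+g(\theta)$.
\end{proof}

\begin{lem}\label{lem:deficit}
We have
\[
2N-n\ \ge\ H+\frac12\Bigl(N-\sum_{i=1}^n g_i\Bigr)+\frac1D\sum_{i=1}^n t_ig_i,
\]
and all three terms on the right are non-negative.
\end{lem}

\begin{proof}
The cells have total volume $n$. Their parts above the hyperplane $t=0$ have total volume $\frac32N-H$. By Lemma~\ref{lem:profile}, the part of $C_i$ below this hyperplane has volume
\[
\frac12\int_{2t_i}^\infty g\le\frac{g_i}2-\frac{t_ig_i}D.
\]
Adding up gives the inequality, and the middle term is non-negative by~\eqref{eq:section}.
\end{proof}

Lemma~\ref{lem:deficit} already gives $n\le2N$. To go further, we move the low cells outwards, enlarge them, and estimate how much of them leaves $\Omega$. The term $N/3$ below reflects the fact that at most about $N/3$ low cells can be close to any one supporting hyperplane of $\Omega$.

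\begin{lem}\label{lem:outside}
Let $L\subset[n]$ be such that $t_i\le\frac14$ for all $i\in L$. Put $m=|L|$ and $\sigma=\sum_{i\in L}t_i$. Let $0<\eps\le\frac1{10}$ and $0<\lambda\le\frac2{3D}$, and define
\[
E_i=\bigl((1+\eps)x_i+(\tfrac12+\eps)B\bigr)\cap\{t>0\}.
\]
Then
\[
\sum_{i\in L}\vol(E_i\setminus\Omega)\le2D\eps(1+2\eps)^d\Bigl(\frac N3+4D\sigma+\frac{14m\eps}\lambda+9D\lambda N\Bigr).
\]
\end{lem}

\begin{proof}
Write a point of $E_i\setminus\Omega$ as $(1+\eps)x_i+y$. Then $t(y)>-(1+\eps)t_i$, and $y$ belongs to the shell
\[
S=\{y:\tfrac12-\eps\le\|y\|<\tfrac12+\eps\}.
\]
Its volume is
\begin{equation}\label{eq:shell}
\vol(S)=(1+2\eps)^D-(1-2\eps)^D\le4D\eps(1+2\eps)^d.
\end{equation}
If $y$ is uniform in $S$, then $\omega=y/\|y\|$ has the cone measure.

First consider the points with $t(y)\le0$. They satisfy $-4t_i\le t(\omega)\le0$. The cone over such $\omega$ lies in $B\cap\{-4t_i\le t\le0\}$, which has volume at most $2t_i\vol(B)$ because $g\le1$. So these points contribute at most $2\sigma\vol(S)$ to the sum. For $y\in S$ put
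\[
L(y)=\{i\in L:\|(1+\eps)x_i+y\|\ge\tfrac32\}.
\]
We have shown that
\begin{equation}\label{eq:reduction}
\sum_{i\in L}\vol(E_i\setminus\Omega)\le\frac{\vol(S)}2\bigl(\E|L(y)|+4\sigma\bigr),
\end{equation}
where $y$ is uniform in $S\cap\{t>0\}$.

Now fix $y\in S$, and consider the convex $1$-Lipschitz function
\[
\varphi(z)=\frac{\|\omega+\lambda z\|-1}\lambda.
\]
For $i\in L(y)$, choose a functional $f$ of norm $1$ with $f((1+\eps)x_i+y)\ge\frac32$. Then
\[
(1+\eps)\bigl(1-f(x_i)\bigr)+\|y\|\bigl(1-f(\omega)\bigr)\le2\eps,
\]
and both summands are non-negative. Thus $f(x_i)\ge1-2\eps$ and $f(\omega)\ge1-5\eps$. It follows that
\[
\varphi(x_i)\ge f(x_i)-\frac{1-f(\omega)}\lambda\ge1-\eta,\qquad\text{where }\eta=\frac{7\eps}\lambda.
\]

Since $h\ge1$, there is a point $b$ with $\|b\|\le1$ and $t(b)=1$. The set
\[
Z_i=x_i-t_ib+(\tfrac12-t_i)B_0
\]
lies in $C_i\cap\Omega_0$ and has $d$-dimensional volume $(1-2t_i)^d$. At its center $\varphi$ is at least $1-\eta-t_i$. By the inequalities of Jensen and Bernoulli,
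\[
\int_{Z_i}(\varphi-\tfrac12)_+\ge(1-2t_i)^d(\tfrac12-t_i-\eta)\ge\tfrac12(1-2t_i)^D-\eta\ge\tfrac12-Dt_i-\eta.
\]
The sets $Z_i$ are pairwise disjoint, so summing over $L(y)$ yields
\begin{equation}\label{eq:count}
|L(y)|\le2\int_{\Omega_0}(\varphi-\tfrac12)_++2D\sigma+2\eta m.
\end{equation}

To bound the integral, let $f_\omega$ be a functional of norm $1$ with $f_\omega(\omega)=1$. Since $\varphi\ge f_\omega$, we have
\[
\varphi(z)\le f_\omega(z)+R(\omega,z),\qquad\text{where } R(\omega,z)=\varphi(z)+\varphi(-z)\ge0.
\]
Suppose that $f_\omega$ does not vanish identically on $\Omega_0$, and let $z$ be uniform in $\Omega_0$. By Brunn's theorem, $f_\omega(z)$ has an even density that is non-increasing on $[0,\infty)$, and this density is supported in $[-\frac32,\frac32]$. So the mean of $(f_\omega(z)-\frac12)_+$ is at most its value for the uniform distribution on that interval, which is $\frac16$. This bound is trivial if $f_\omega$ vanishes on $\Omega_0$. Hence
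\[
\int_{\Omega_0}(\varphi-\tfrac12)_+\le\frac N6+\int_{\Omega_0}R(\omega,z)\,dz.
\]

Finally, we average over $y$. The function $R$ is even in $\omega$, so the restriction $t(y)>0$ does not change its mean. Lemma~\ref{lem:smooth} with $w=\pm\lambda z$ gives $\E R(\omega,z)\le2D\lambda\|z\|^2\le\frac92D\lambda$ for each $z\in\Omega_0$. Therefore~\eqref{eq:count} implies
\[
\E|L(y)|\le\frac N3+9D\lambda N+2D\sigma+2\eta m.
\]
Substitute this and~\eqref{eq:shell} into~\eqref{eq:reduction}, and use $2D+4\le4D$.
\end{proof}

\subsection{Properties of supporting functionals}\label{sec:support}
Here $\|\cdot\|$ is an arbitrary norm on $\R^d$ and $\|\cdot\|_*$ is its dual. For each $u\ne0$ fix a functional $\phi_u$ with $\|\phi_u\|_*=1$ and $\phi_u(u)=\|u\|$.

\begin{lem}\label{lem:flat}
If $\|u\|=\|v\|>0$ and $\|\phi_u-\phi_v\|_*\le\eps$, then $0\le\phi_u(u-v)\le\eps\|u-v\|$.
\end{lem}

\begin{proof}
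We have $\phi_u(v)\le\|v\|=\phi_u(u)$, which is the first inequality. In the same way $\phi_v(u-v)\le0$. Hence $\phi_u(u-v)\le(\phi_u-\phi_v)(u-v)\le\eps\|u-v\|$.
\end{proof}

\begin{lem}\label{lem:triangular}
There are no unit vectors $e_1,\dots,e_{d+1}\in\R^d$ and functionals $\phi_1,\dots,\phi_d$ of norm $1$ such that $\phi_i(e_i)=1$ and $|\phi_i(e_j)|\le2^{-d-1}$ for all $1\le i<j\le d+1$.
\end{lem}

\begin{proof}
Suppose that they exist. Take a dependence $\sum_jc_je_j=0$ with $\sum_j|c_j|=1$, and put $s_0=0$ and $s_i=|c_1|+\dots+|c_i|$. Applying $\phi_i$ to the dependence gives $|c_i|\le s_{i-1}+2^{-d-1}$, that is, $s_i\le2s_{i-1}+2^{-d-1}$. Hence $s_d\le(2^d-1)2^{-d-1}<\frac12$. The triangle inequality gives $|c_{d+1}|\le s_d$. So $\sum_j|c_j|<1$, a contradiction.
\end{proof}

\section{Proofs of theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
We keep the notation of Section~\ref{sec:lift} and set
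\[
\delta=10^{-8}D^{-3},\qquad\eps=100\delta,\qquad\lambda=10^{-3}D^{-2}.
\]
Suppose, for a contradiction, that $n\ge(2-\delta)N$. By Lemma~\ref{lem:deficit},
\begin{equation}\label{eq:small}
H\le\delta N,\qquad\sum_i g_i\ge(1-2\delta)N,\qquad\sum_i t_ig_i\le D\delta N.
\end{equation}

\emph{Choosing the low cells.} If $t_i\le\frac14$, then $g_i\ge\frac12$ by Lemma~\ref{lem:profile}. So the heights not exceeding $\frac14$ have sum at most $2D\delta N$. In particular, at most $16D\delta N$ indices have $t_i\in(\frac18,\frac14]$. The intervals $(T,(1+\eps)T]$, where $T=\frac18(1+\eps)^r$ and $r$ is an integer with $0\le r<1/(2\eps)$, are pairwise disjoint and lie in $(\frac18,\frac14]$. Hence we can choose $T$ so that the set $M=\{i:T<t_i\le(1+\eps)T\}$ satisfies
\begin{equation}\label{eq:M}
|M|\le32D\delta\eps N.
\end{equation}
Let $L=\{i:t_i\le T\}$, and define $m$, $\sigma$ and $E_i$ as in Lemma~\ref{lem:outside}. By~\eqref{eq:small}, the $g_i$ with $i\notin L$ have sum at most $8D\delta N$. Using $\frac12\le g_i\le1$ for $i\in L$, together with \eqref{eq:section} and~\eqref{eq:small}, we obtain
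\begin{equation}\label{eq:m}
(1-9D\delta)N\le m\le2N,\qquad\sigma\le2D\delta N.
\end{equation}

\emph{Enlarging the low cells.} Consider the open sets
\[
U=\bigcup_{i\in L}C_i\cap\{t>0\},\qquad U'=(1+\eps)U+\frac\eps2\bigl(B\cap\{t>0\}\bigr).
\]
Then $U'\subset\bigcup_{i\in L}E_i$. If $i\in L$ and $j\notin L\cup M$, then $1/(1+\eps)\ge t_i/t_j$. So~\eqref{eq:radial} gives $\|(1+\eps)x_i-x_j\|\ge1+\eps$, and therefore $E_i\cap C_j=\emptyset$. Thus each point of $U'\cap\Omega$ lies in $U$, or in a cell $C_j$ with $j\in M$, or in no cell at all. Consequently,
\begin{equation}\label{eq:holes}
H\ge\vol(U')-\vol(U)-\vol(U'\setminus\Omega)-|M|.
\end{equation}

\emph{The volume gained.} By the Brunn--Minkowski inequality,
\[
\vol(U')^{1/D}\ge\vol(U)^{1/D}+\eps\bigl(\vol(U)^{1/D}+2^{-1/D}\bigr).
\]
Raise this to the power $D$ and keep the first two terms of the binomial expansion. Since $\vol(U)\ge m/2$, we get
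\[
\vol(U')-\vol(U)\ge\frac{D\eps}2\bigl(m+m^{d/D}\bigr).
\]
Note that $N^{d/D}=\frac N3\cdot3^{1/D}\ge\frac N3(1+\frac1D)$. By~\eqref{eq:m},
\begin{equation}\label{eq:gain}
\vol(U')-\vol(U)\ge\frac23D\eps N(1-9D\delta)\Bigl(1+\frac1{4D}\Bigr)\ge\frac23D\eps N\Bigl(1+\frac1{5D}\Bigr).
\end{equation}

\emph{The volume lost.} Lemma~\ref{lem:outside} and~\eqref{eq:m} give
\[
\vol(U'\setminus\Omega)\le\frac23D\eps N(1+2\eps)^d\Bigl(1+24D^2\delta+\frac{84\eps}\lambda+27D\lambda\Bigr).
\]
Here $84\eps/\lambda+27D\lambda=0.111/D$, while $24D^2\delta\le10^{-6}/D$ and $(1+2\eps)^d\le1+10^{-5}/D$. Hence
\begin{equation}\label{eq:loss}
\vol(U'\setminus\Omega)\le\frac23D\eps N\Bigl(1+\frac1{8D}\Bigr).
\end{equation}

Substituting \eqref{eq:M}, \eqref{eq:gain} and~\eqref{eq:loss} into~\eqref{eq:holes}, we find that
\[
H\ge\frac{\eps N}{20}-32D\delta\eps N\ge\frac{\eps N}{25}=4\delta N.
\]
This contradicts~\eqref{eq:small}. Therefore $n<(2-\delta)N$. \qed

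\subsection{Proof of Theorem~\ref{thm:pinned}}
Let $P$ be the given set of $n$ points. Let $k\ge1$ be the largest number of different distances from a point of $P$ to the other points. We must show that $n\le(2^{d(d+4)}k)^d$.

Put $\eps=2^{-d-1}$. By comparing volumes, a maximal $(\eps/2)$-separated subset of the dual unit sphere has at most $(1+4/\eps)^d$ points. So this sphere can be split into $p\le(1+2^{d+3})^d<2^{d(d+4)}$ parts of diameter at most $\eps$. Put $q=kp$. Since $q+1\le2^{d(d+4)}k$, it suffices to prove that $n\le(q+1)^d$.

Assume that $n>(q+1)^d$. We construct sets $P=P_0\supset P_1\supset\dots\supset P_d$ with $|P_i|>(q+1)^{d-i}$. Given $P_{i-1}$, pick any $y_i\in P_{i-1}$. Classify the points $x\in P_{i-1}\setminus\{y_i\}$ by the distance $\|x-y_i\|$ and by the part that contains $\phi_{x-y_i}$. There are at most $q$ classes and at least $(q+1)^{d-i+1}$ points. So some class has more than $(q+1)^{d-i}$ points, and we take it as $P_i$.

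The set $P_d$ contains two different points $x$ and $y_{d+1}$. Since $y_i\notin P_i$ for $i\in[d]$, the point $x$ differs from all of $y_1,\dots,y_{d+1}$. Define
\[
e_j=\frac{x-y_j}{\|x-y_j\|}\quad(j\in[d+1]),\qquad\phi_i=\phi_{x-y_i}\quad(i\in[d]).
\]
Then $\phi_i(e_i)=1$. For $i<j$, both $x$ and $y_j$ belong to $P_i$. So Lemma~\ref{lem:flat} applies to $u=x-y_i$ and $v=y_j-y_i$, and it gives $0\le\phi_i(e_j)\le\eps$. This contradicts Lemma~\ref{lem:triangular}. \qed

\subsection{Proof of Theorem~\ref{thm:kdist}}
Apply Theorem~\ref{thm:pinned} to any $n\ge2$ points of a $k$-distance set. It gives $2^{-d(d+4)}n^{1/d}\le k$, that is, $n\le2^{d^2(d+4)}k^d$. \qed

\end{document}
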